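\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gs}{g^{\star}}
\newcommand{\es}{\eta^{\star}}
\newcommand{\Ps}{P_n^{\sigma}}
\newcommand{\Roff}{\mathfrak{R}^{\mathrm{off}}_n}
\newcommand{\Rout}{\mathfrak{R}^{\mathrm{out}}_n}
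\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Exponential-Tail Offset Rademacher Complexity Risk Bounds\\ Without Star Hulls or Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanade, Rebeschini and Va\v{s}kevi\v{c}ius proved an exponential-tail excess risk bound for estimators that satisfy the offset condition. It requires bounded predictors and involves the offset Rademacher complexity of the star hull of the estimator's range. Taking the star hull can turn a bound of order $1/n$ into a constant.

We remove the star hull, replace boundedness by an explicit tail term, and find the optimal constant in front of $\log(1/\delta)/n$. In the bounded regime we also determine, for every class and every covariate distribution, the worst-case risk of offset estimators, up to universal constants and an additive confidence term. The main tool is a form of Talagrand's inequality that keeps the exact Chernoff exponent of each function. As applications, we bound the risk of $Q$-aggregation over an arbitrary class by the complexity of that class itself, and we remove the logarithmic factor from the best known deviation bound for distribution-free linear regression.
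\end{abstract}

\section{Introduction}

We observe $n$ independent pairs $(X_i,Y_i)$ with an unknown common law $P$ on $\X\times\mathcal Y$. Given a loss $\ell$, a predictor $f$ has risk $R(f)=\E\ell(f(X),Y)$. An estimator $\widehat f$, taking values in a class $\F$ called its range, is judged against a reference class $\G$ by its excess risk
\[
\mathcal E(\widehat f,\G)=R(\widehat f)-\inf_{g\in\G}R(g).
\]
We seek bounds that hold with probability $1-\delta$ and in which the confidence level costs only a multiple of $\log(1/\delta)/n$.

Local Rademacher complexities \citep{BBM05,Kol06} give such bounds under the Bernstein condition. That condition typically fails when $\G$ is not convex, and optimal estimators must then leave $\G$ \citep{Aud08}. \citet{LRS15} showed that a negative quadratic term in the empirical excess risk, the \emph{offset}, can take its place. \citet*{KRV22} turned this observation into a general exponential-tail bound, recalled below as Theorem~\ref{thm:krv}.

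Their proof compares the maximizer of an offset process with its own multiples. It therefore needs a star-shaped class, and it also needs bounded functions and loses constants. This paper asks what the offset condition implies without these restrictions, and whether the answer is the best possible.

\subsection{Paper Outline and Summary of Main Results}

\begin{itemize}
\item Section~\ref{sec:background} recalls earlier results and their limitations.
\item Section~\ref{sec:main} contains the main results.
\begin{itemize}
\item Proposition~\ref{prop:conc} bounds the exponential moment of a penalized supremum by an expected supremum. It assumes nothing about the geometry of the class.
\item Theorem~\ref{thm:main}, the main theorem, is an exponential-tail risk bound with no star hull, which allows unbounded predictors and arbitrary penalties. It implies Theorem~\ref{thm:krv} and can improve on it by a factor of order $n$.
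\item Proposition~\ref{prop:const} shows that its confidence constant is optimal for all values of the parameters. Theorem~\ref{thm:char} gives upper and lower bounds that match for each individual class.
\end{itemize}
\item Section~\ref{sec:examples} treats aggregation over arbitrary classes with heavy-tailed responses. It then derives the rate $(d+\log(1/\delta))/n$ for linear regression with no assumption on the covariates.
\item The proofs are in Sections~\ref{sec:proof-main} and~\ref{sec:proof-conc} and in Appendix~\ref{app}.
\end{itemize}

\subsection{Notation}

We write $P$ and $P_n$ for population and empirical averages, and $\Ps u=n^{-1}\sum_i\sigma_iu(X_i,Y_i)$, where the $\sigma_i$ are independent uniform signs. Let $\ell_f(x,y)=\ell(f(x),y)$ and $R_n(f)=P_n\ell_f$. Predictors take values in an interval on which $\ell(\cdot,y)$ is defined. Outside Section~\ref{sec:linear}, all predictors are integrable and have finite risk.

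Given a comparator $\gs$, put $h_f=f-\gs$. Whenever $\mathcal E(\widehat f,\G)$ appears, $\gs$ minimizes the risk over $\G$. Clipping is denoted by $[t]_B=\max\{-B,\min\{t,B\}\}$, and is applied to classes elementwise. The star hull is $\st(\cH)=\{\lambda h:\lambda\in[0,1],\,h\in\cH\}$. Index sets are countable, or separable so that suprema reduce to countable ones. The letters $c,C$ and the symbol $\lesssim$ refer to universal constants.

\section{Background on Local Complexity Measures}\label{sec:background}

\subsection{Offset Rademacher Complexity}

The next two definitions are those of \citet{KRV22}, with the quadratic term normalized as in their proofs.

\begin{definition}[Offset Condition]
An estimator $\widehat f$ satisfies the offset condition with parameters $(\gamma,\varepsilon)$ if, for each $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
R_n(\widehat f)-R_n(\gs)\le-\gamma P_n(\widehat f-\gs)^2+\varepsilon(\delta).
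\]
\end{definition}

\begin{definition}[Offset Rademacher Complexity]
For a class $\cH$ of functions on $\X$ and $\gamma\ge0$,
\[
\Roff(\cH,\gamma)=\E\sup_{h\in\cH}\big\{\Ps h-\gamma(P+P_n)h^2\big\}.
\]
\end{definition}

\begin{theorem}[Theorem 3.3 in \citealp{KRV22}]\label{thm:krv}
Suppose that predictors and responses lie in $[-b,b]$, that $\ell$ is $L$-Lipschitz in its first argument, and that $\widehat f$ has range $\F$ and satisfies the offset condition. Let $L_b=L+\gamma b$. With probability at least $1-\delta_1-\delta_2$,
\[
\mathcal E(\widehat f,\G)\le CL_b\,\Roff\big(\st(\F-\gs),\gamma/L_b\big)+C\frac{L_b^2\log(1/\delta_1)}{\gamma n}+\varepsilon(\delta_2).
\]
\end{theorem}

Related offset analyses cover more general losses under entropy conditions \citep{Vij21} and exp-concave losses on convex subsets of $\R^d$ \citep{PZ23}. We know of no earlier improvement of Theorem~\ref{thm:krv} for general classes.

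\medskip\noindent\textbf{Limitations.} The star hull contains functions near $\gs$ that the estimator can never output. Boundedness is needed, as the authors point out. The confidence term grows with $\gamma$ once $\gamma b>L$, although the hypothesis becomes stronger. Finally, the bound comes with no lower bound.

\subsection{Concentration of Suprema}\label{sec:back-conc}

The inequality of \citet{Tal96} and its sharp forms \citep{Bou02,KR05} use one variance bound for the whole class. Inequalities in which each function pays its own price are closer to our needs. For a standard Gaussian vector $\xi$, \citet{Vit96} proved
\begin{equation}\label{eq:vitale}
\log\E\exp\sup_{t\in T}\{\langle t,\xi\rangle-\|t\|^2/2\}\le\E\sup_{t\in T}\langle t,\xi\rangle .
\end{equation}
\citet{Aug21} obtained analogues for uniform signs and for exponential variables. For general product measures, \citet{Sam07} derived deviation bounds for suprema from infimum-convolution inequalities in the style of \citet{Mau91}. \citet{GM19} bounded exponential moments of this kind by Rademacher averages through Talagrand's inequality. Recently, \citet{EEP26} proved one-sided uniform bounds for unbounded losses in terms of the global Rademacher complexity.

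\section{Main Results}\label{sec:main}

\subsection{Definitions}

Given $L,B,\gamma>0$, let $\es$ be the positive solution of
\begin{equation}\label{eq:etastar}
e^{-\eta(LB+\gamma B^2)}=1-\eta LB,
\qquad\text{and set}\qquad
\gamma_\eta=\frac{1-\eta LB-e^{-\eta(LB+\gamma B^2)}}{\eta B^2}.
\end{equation}
The numerator of $\gamma_\eta$ is strictly concave in $\eta$ and vanishes at $0$ with slope $\gamma B^2$. Hence $\es$ is well defined, and $0<\gamma_\eta\le\gamma$ for $0<\eta<\es$. Lemma~\ref{lem:scalar} shows that
\begin{equation}\label{eq:etabounds}
\max\Big\{\frac{L^2}{2\gamma},LB\Big\}\le\frac1{\es}\le\frac{L^2}{2\gamma}+LB .
\end{equation}

\begin{definition}[Outer Offset Complexity]
Let $0\in\cH$ and $\cH_r=\{h\in\cH:P|h|\ge r\}$. With the convention $\Roff(\emptyset,\gamma)=-\infty$, put
\[
\Rout(\cH,\gamma)=\sup_{r\ge0}\min\{r,\Roff(\cH_r,\gamma)\}.
\]
\end{definition}

Thus $0\le\Rout\le\Roff$. Here it is the functions \emph{near} the origin that are discarded, which is useful only in a theory without star hulls.

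\subsection{Concentration of Penalized Suprema}

\begin{proposition}\label{prop:conc}
Let $Z_1,\dots,Z_n$ be independent and let $K\ge1$. For $\theta\in\Theta$, let $U_{\theta,i}$ be an integrable function of $Z_i$ with $\E e^{U_{\theta,i}}\le1$ and $e^{U_{\theta,i}}\le K$. Then, for every $a:\Theta\to\R$,
\[
\log\E\exp\sup_\theta\Big\{\sum_{i=1}^nU_{\theta,i}-a(\theta)\Big\}
\le\E\sup_\theta\Big\{K\sum_{i=1}^n(U_{\theta,i}-\E U_{\theta,i})-a(\theta)\Big\}.
\]
\end{proposition}

This is an analogue of \eqref{eq:vitale} for arbitrary product measures. For uniform signs it gives Proposition~2.5 of \citet{Aug21}, the strong integrability inequality for Bernoulli processes, with constant $2$.

To compare it with Talagrand's inequality, let $\xi_{\theta,i}\le1$ be centered functions of $Z_i$, and let $S_\theta=\sum_i\xi_{\theta,i}$. Take $U_{\theta,i}=\lambda\xi_{\theta,i}-\log\E e^{\lambda\xi_{\theta,i}}$, $a(\theta)=-\log\E e^{\lambda S_\theta}$ and $K=e^\lambda$. Then, for all $\lambda>0$,
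\[
\log\E e^{\lambda\sup_\theta S_\theta}\le\sup_\theta\log\E e^{\lambda S_\theta}+\lambda e^\lambda\,\E\sup_\theta S_\theta .
\]
The first term is the exact Chernoff exponent, with no variance proxy. This is the source of the optimal constant below. We also record a Bernstein-type consequence.

\begin{corollary}\label{cor:bern}
Let the observations be i.i.d.\ and let $|W_\theta|\le1/\eta$ for all $\theta$. For every $a:\Theta\to\R$,
\[
\log\E\exp\Big(\eta n\sup_\theta\{(P-P_n)W_\theta-\eta PW_\theta^2-a(\theta)\}\Big)\le\eta n\,\E\sup_\theta\{7\Ps W_\theta-a(\theta)\}.
\]
The same holds with $\Ps W_\theta$ in place of $(P-P_n)W_\theta$ on the left.
\end{corollary}

\subsection{Exponential-Tail Risk Bound}

\begin{theorem}\label{thm:main}
Let $\ell$ be $L$-Lipschitz in its first argument, and let $P$, $\F$ and $\gs$ be arbitrary. Fix $\gamma,B>0$ such that either $B\ge L/(2\gamma)$, or $|h_f|\le B$ for all $f\in\F$. Fix $\eta\in(0,\es]$ and $a:\F\to\R$, and put $L'=10(L+2\gamma B)$. Then
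\[
\Psi=\sup_{f\in\F}\big\{(P-P_n)(\ell_f-\ell_{\gs})-\gamma P_nh_f^2-LP(|h_f|-B)_+-a(f)\big\}
\]
satisfies
\begin{equation}\label{eq:main-mgf}
\frac1{\eta n}\log\E e^{\eta n\Psi}\le\E\sup_{f\in\F}\Big\{L'\Ps[h_f]_B-\frac{\gamma_\eta}2(P+P_n)[h_f]_B^2-a(f)\Big\}.
\end{equation}
In particular, if $\widehat f$ has range $\F$ and satisfies the offset condition with parameters $(\gamma,\varepsilon)$, then with probability at least $1-\delta_1-\delta_2$,
\begin{equation}\label{eq:main}
\mathcal E(\widehat f,\G)\le L'\,\Roff\Big([\F-\gs]_B,\frac{\gamma_\eta}{2L'}\Big)+\frac{\log(1/\delta_1)}{\eta n}+LP(|\widehat f-\gs|-B)_++\varepsilon(\delta_2).
\end{equation}
\end{theorem}

When $|h_f|\le B$ on $\F$, both the clipping and the tail term disappear. A convenient choice of parameters gives the following form.

\begin{corollary}\label{cor:main}
Let $\ell$ and $\widehat f$ be as above. Fix any $\bar\gamma\in(0,\gamma]$ and let $B=L/\bar\gamma$. With probability at least $1-\delta_1-\delta_2$,
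\[
\mathcal E(\widehat f,\G)\le30L\,\Roff\Big([\F-\gs]_B,\frac{\bar\gamma}{230L}\Big)+\frac{2L^2\log(1/\delta_1)}{\bar\gamma n}+LP(|\widehat f-\gs|-B)_++\varepsilon(\delta_2).
\]
\end{corollary}

\begin{proof}
The offset condition also holds with $\bar\gamma$. Apply Theorem~\ref{thm:main} with $\bar\gamma$ and $\eta=\bar\gamma/(2L^2)$. Then $L'=30L$ and $\gamma_\eta=(1-2/e)\bar\gamma\ge60\bar\gamma/230$.
\end{proof}

\begin{remark}[Recovering Theorem~\ref{thm:krv}]
In the setting of Theorem~\ref{thm:krv}, take $\bar\gamma=\min\{\gamma,L/(2b)\}$. Nothing is clipped, and $\bar\gamma/L\ge\gamma/(2L_b)$. For star-shaped $\cH$ and $\lambda\in(0,1]$ we have
\[
\Roff(\cH,\lambda\gamma)=\lambda^{-1}\Roff(\lambda\cH,\gamma)\le\lambda^{-1}\Roff(\cH,\gamma).
\]
Hence the first two terms of Corollary~\ref{cor:main} are at most $CL/L_b\le C$ times those of Theorem~\ref{thm:krv}.
\end{remark}

\begin{remark}[The star hull can cost a factor of order $n$]
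Let $L=\gamma=b=1$, $\gamma'=1/230$ and $d=\lfloor2\gamma'^2n\rfloor\ge1$. Let $P_X$ be uniform on $d$ points, let $\gs=0$, and let $\F$ consist of $0$ and all $\{\pm1\}$-valued functions. Bounding the maximum by a sum of exponentials gives
\[
\Roff(\F,\gamma')\le\frac{\log(1+2^de^{-2\gamma'^2n})}{2\gamma'n}\le\frac{80}n .
\]
On the other hand, $\omega=\E\max_{f\in\F}\Ps f\gtrsim\sqrt{d/n}$, so $\Roff(\st(\F),1/2)\ge\sup_{\lambda\in[0,1]}(\lambda\omega-\lambda^2)\ge c$. Corollary~\ref{cor:main} gives $O(\log(e/\delta)/n)$, while Theorem~\ref{thm:krv} gives a constant.
\end{remark}

\begin{remark}[The tail term is necessary]
Let $Y=\gs=0$, $\ell(t,y)=L|t-y|$ and $f=M\one_A$, where $P_X(A)=1/n$ and $n\ge2$. With probability at least $1/4$ the sample misses $A$. An offset estimator may then output $f$, whose excess risk $LM/n$ is unbounded in $M$. The first two terms of \eqref{eq:main} stay bounded as $M\to\infty$.
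\end{remark}

\subsection{Optimality}

Theorem~\ref{thm:main} allows any confidence constant above $1/\es$ with a positive offset in the complexity. No smaller constant is possible.

\begin{proposition}\label{prop:const}
Fix $L,B,\gamma>0$ and $\eta>\es$, and let $\ell(t,y)=L|t-y|$. There are a distribution $P$, a class $\F=\G=\{\gs,f\}$ with $|h_f|\le B$, and an estimator satisfying the offset condition with parameters $(\gamma,0)$, with the following property. For every $M>0$ and all large $n$, there is $\delta\in(0,1)$ such that
\[
\Prob\Big(\mathcal E(\widehat f,\G)>\frac Mn+\frac{\log(1/\delta)}{\eta n}\Big)>\delta .
\]
\end{proposition}

For this class, $\Roff(\st(\F-\gs),\gamma')\le1/(4\gamma'n)$ for all $\gamma'>0$. So enlarging the complexity term cannot buy a better confidence constant.

We turn to the complexity term. Fix $P_X$, a class $\F$, a comparator $\gs\in\F$ and $L,\gamma>0$. Let $\mathcal Q_n(\delta)$ be the infimum of all $t$ such that $\Prob(R(\widehat f)-R(\gs)>t)\le\delta$ for every $L$-Lipschitz loss, every law of $Y$ given $X$, and every $\F$-valued estimator satisfying the offset condition with parameters $(\gamma,0)$. This is the best bound that the offset condition implies for the given class and covariate distribution.

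\begin{theorem}\label{thm:char}
Let $\cH=\F-\gs$ and suppose that $|h|\le L/\gamma$ for all $h\in\cH$. For every $P_X$, every $n$ and every $\delta\in(0,1/2]$,
\[
\frac L{256}\,\Rout\Big(\cH,\frac{4\gamma}L\Big)-\frac{4L^2\log\log(16n)}{\gamma n}
\le\mathcal Q_n(\delta)\le
30L\,\Rout\Big(\cH,\frac{\gamma}{230L}\Big)+\frac{2L^2\log(1/\delta)}{\gamma n}.
\]
The lower bound is attained with the absolute loss, in a model where $\gs$ minimizes the risk over all functions.
\end{theorem}

The two sides differ by constant factors, both outside the complexity and in its offset parameter, and by the additive terms. The $\log\log$ term is at most of the order of the confidence term when $\delta\le1/\log(16n)$. We do not remove it for larger $\delta$.

The theorem is false with $\Roff$ in place of $\Rout$. Indeed, let $L=\gamma=1$, let $P_X$ be uniform on $N$ points, and let $\cH$ consist of the indicators of sets of at most $n$ points, multiplied by $1/8$. Then $\mathcal Q_n(\delta)\le n/N$, while $\Roff(\cH,4)\ge c$ for large $N$.

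\begin{remark}[The range of Theorem~\ref{thm:char}]
The restriction $|h|\le L/\gamma$ cannot be dropped. Let $P_X$ be uniform on $4n$ points, $n\ge2$. Fix a set $A_0$ of four points and let $\cH=\{0\}\cup\{B\one_A:A\supseteq A_0\}$. For every $\gamma>L/B$, an offset estimator can output $\gs+B\one_A$ exactly when the sample misses $A$. The sample misses $A_0$ with probability in $[1/4,1/e]$. Hence $\mathcal Q_n(1/2)=0$, whereas $\mathcal Q_n(1/5)\ge3LB/4$ (take the absolute loss and $Y=\gs(X)$). No complexity that is independent of $\delta$ can therefore satisfy such a two-sided bound for all $\gamma$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Aggregation over an Arbitrary Class}

Theorem~\ref{thm:krv} charges an improper estimator for its whole range. Penalized suprema let us charge it only for the reference class.

Let $\G$ map $\X$ into $[-b,b]$. Assume that on $[-b,b]$ the function $\ell(\cdot,y)$ is $\Lambda(y)$-Lipschitz, that $t\mapsto\ell(t,y)-\mu t^2/2$ is convex, and that $\E[\Lambda(Y)^2\mid X]\le L^2$. Comparing the slopes at $\pm b$ gives $\mu b\le\Lambda(y)$, so $\mu b\le L$. Put $\tau=2L^2/\mu$ and
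\[
T_n(f,g)=P_n[\ell_f-\ell_g]_\tau+\frac\mu4P_n(f-g)^2 .
\]
Let $\widehat\rho$ be a finitely supported probability measure on $\G$ such that
\begin{equation}\label{eq:nash}
\sup_{g\in\G}\int T_n(f,g)\,\widehat\rho(df)\le\iint T_n(f,f')\,\widehat\rho(df)\,\widehat\rho(df')+\frac\tau n ,
\end{equation}
and let $\widehat f=\int f\,\widehat\rho(df)$.

Such a measure exists. For finite $\G$, \eqref{eq:nash} without the last term says that $\widehat\rho$ is a symmetric equilibrium of a finite symmetric game, and one exists by \citet[Theorem~2]{Nash51}. In general, $T_n$ is uniformly continuous in the values of $f$ and $g$ on the sample, so it suffices to use a finite net of $\G$.

If $\Lambda\equiv L$, the clipping is inactive and \eqref{eq:nash} is the approximate first-order condition of a $Q$-aggregation criterion \citep{LR14} with no prior. The use of truncated pairwise comparisons follows \citet{AC11} and \citet{BBS17}.

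\begin{theorem}\label{thm:agg}
Fix $\gs\in\G$. Let $\varphi^1_g=[\ell_g-\ell_{\gs}]_\tau$, $\varphi^2_g=\mu b\,h_g$ and
\[
\mathfrak C_j=\E\sup_{g\in\G}\Big\{7\Ps\varphi^j_g-\frac\mu{96}Ph_g^2\Big\}.
\]
For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
R(\widehat f)-R(\gs)\le\mathfrak C_1+3\mathfrak C_2+\frac{L^2(2+64\log(1/\delta))}{\mu n}.
\]
If $\Lambda\equiv L$, then $\mathfrak C_1+3\mathfrak C_2\le60L\,\Roff(\G-\gs,\mu/(2880L))$.
\end{theorem}

The complexity is that of $\G$ around $\gs$, with no star hull, convex hull or midpoints. By comparison, \citet{MVZ23} bound the risk of $Q$-aggregation through a prior, and the procedure of \citet{Men19}, which also allows unbounded classes, is analyzed through midpoints of $\G$.

\subsection{Distribution-Free Linear Regression}\label{sec:linear}

Let $\X=\R^d$ and let $\ell$ be the squared loss. Assume only that $\E[Y^2\mid X]\le m^2$. \citet{MVZ22} constructed an estimator, depending on $m$ and $\delta$, whose excess risk over linear functions is
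\[
O\big(m^2(d\log(n/d)+\log(1/\delta))/n\big)
\]
with probability $1-\delta$. To our knowledge this is the best deviation bound in this setting. They also showed that truncated least squares attains $m^2d/n$ in expectation but fails with constant probability.

We remove the logarithm and the dependence of the estimator on $\delta$. By scaling, let $m=1$. Let $\chi$ be the odd function equal to $t$ on $[0,1]$, to $(1+t)/2$ on $[1,3]$, and to $2$ on $[3,\infty)$. Apply \eqref{eq:nash} to $\G=\{\chi(\langle w,\cdot\rangle):w\in\R^d\}$, with $b=\mu=2$, $\Lambda(y)=4+2|y|$ and $L=6$.

\begin{theorem}\label{thm:lin}
For every distribution with $\E[Y^2\mid X]\le m^2$ and every $\delta\in(0,1)$, with probability at least $1-\delta$ this estimator satisfies
\[
R(\widehat f)-\inf_{w\in\R^d}R(\langle w,\cdot\rangle)\le C\,\frac{m^2(d+\log(1/\delta))}n .
\]
\end{theorem}

We make no claim of computational efficiency. The logarithm is removed by the next lemma. It says that a function with a small clipped norm has a small unclipped norm outside a small set, and that this set can be guessed at a cost of $O(d)$ nats.

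\begin{lemma}\label{lem:set}
Let $\Phi:\X\to\R^d$ be measurable and let $v_w=\langle w,\Phi\rangle$. For each $r>0$ there is a random set $T\subseteq\X$, with a law $\pi_r$ that does not depend on $w$, such that
\[
P\min\{v_w^2,1\}\le r\quad\Longrightarrow\quad\pi_r\big(P_X(T)+P(v_w^2\one_{T^c})\le16r\big)\ge e^{-10d}.
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We first bound the exponential moment of a single function. We then clip, apply Proposition~\ref{prop:conc}, and finish by symmetrization and contraction. The first step refines a scalar inequality of \citet{FGL15}.

\begin{lemma}\label{lem:scalar}
The bounds \eqref{eq:etabounds} hold. Moreover, if $0<\eta\le\es$, $|t|\le B$ and $|w|\le L|t|$, then
\[
e^{-\eta(w+\gamma t^2)}\le1-\eta w-\eta\gamma_\eta t^2 .
\]
\end{lemma}

\begin{proof}
The function $\psi(x)=(-\log(1-x)-x)/x^2=\int_0^1s(1-sx)^{-1}ds$ is increasing on $(-1,1)$. Let $u=\eta LB$, which is less than $1$ by \eqref{eq:etastar}. For $\eta=\es$, equation \eqref{eq:etastar} reads $u\psi(u)=\gamma B/L$. Together with $1/2\le\psi(u)\le1/(2(1-u))$, this gives \eqref{eq:etabounds}.

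For general $\eta\le\es$, define $\gamma_0$ by $\eta\gamma_0B^2=u^2\psi(u)$. The inequality $\gamma_\eta\ge0$ means that $\gamma_0\le\gamma$. Since $|\eta w|\le u|t|/B$, we have $(\eta w)^2\psi(\eta w)\le\eta\gamma_0t^2$, that is,
\[
e^{-\eta(w+\gamma_0t^2)}\le1-\eta w .
\]
By convexity, $e^{-\eta(\gamma-\gamma_0)t^2}\le1-\kappa t^2/B^2$, where $\kappa=1-e^{-\eta(\gamma-\gamma_0)B^2}$. Multiply the two bounds, and use $1-\eta w\ge1-u$ and $(1-u)\kappa=1-u-e^{-u-\eta\gamma B^2}=\eta\gamma_\eta B^2$.
\end{proof}

We use the contraction principle with a penalty \citep{MZ03}. If $|\phi_i(\theta)-\phi_i(\theta')|\le|\phi'_i(\theta)-\phi'_i(\theta')|$ for all $i,\theta,\theta'$, then
\begin{equation}\label{eq:contr}
\E_\sigma\sup_\theta\Big\{\sum_i\sigma_i\phi_i(\theta)-a(\theta)\Big\}\le\E_\sigma\sup_\theta\Big\{\sum_i\sigma_i\phi'_i(\theta)-a(\theta)\Big\}.
\end{equation}
Indeed, for $n=1$ the left side equals $\frac12\sup_{\theta,\theta'}\{|\phi_1(\theta)-\phi_1(\theta')|-a(\theta)-a(\theta')\}$, and the general case follows one coordinate at a time. The rearrangement in the next proof is taken from \citet{KRV22}.

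\begin{lemma}\label{lem:sym}
Suppose that $|h_\theta|\le B$ and $|V_\theta-V_{\theta'}|\le M|h_\theta-h_{\theta'}|$ pointwise. If $\kappa\ge0$ and $M'\ge2M+\kappa B$, then
\[
\E\sup_\theta\{(P-P_n)V_\theta-\kappa Ph_\theta^2-a(\theta)\}\le\E\sup_\theta\Big\{M'\Ps h_\theta-\frac\kappa2(P+P_n)h_\theta^2-a(\theta)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\phi_\theta=V_\theta-\kappa h_\theta^2/4$, and let $P_n'$ be the empirical measure of an independent copy of the sample. By Jensen's inequality, the left side is at most
\[
\E\sup_\theta\Big\{(P_n'-P_n)\phi_\theta-\frac\kappa4(P_n'+P_n)h_\theta^2-\frac\kappa2Ph_\theta^2-a(\theta)\Big\}.
\]
Exchange the $i$-th points of the two samples according to $\sigma_i$, and split the supremum into two halves with the same law. This gives the bound $\E\sup_\theta\{2\Ps\phi_\theta-\frac\kappa2(P+P_n)h_\theta^2-a(\theta)\}$. Since $2|\phi_\theta-\phi_{\theta'}|\le M'|h_\theta-h_{\theta'}|$, we conclude by \eqref{eq:contr}, applied conditionally on the sample.
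\end{proof}

\noindent\textbf{Clipping step.} Write $\bar h_f=[h_f]_B$, $w_f=\ell_{\gs+\bar h_f}-\ell_{\gs}$ and $V_f=w_f+\gamma\bar h_f^2$. Pointwise,
\[
|\ell_f-\ell_{\gs}-w_f|\le L(|h_f|-B)_+,\qquad h_f^2-\bar h_f^2\ge2B(|h_f|-B)_+ .
\]
Under either hypothesis on $B$, it follows that $V_f\le\ell_f-\ell_{\gs}+\gamma h_f^2$. Therefore
\[
\Psi\le\sup_f\{Pw_f-P_nV_f-a(f)\}.
\]

\noindent\textbf{Concentration step.} Put $y_f=\eta Pw_f+\eta\gamma_\eta P\bar h_f^2$ and $U_{f,i}=y_f-\eta V_f(X_i,Y_i)$. By Lemma~\ref{lem:scalar},
\[
\E e^{U_{f,i}}\le e^{y_f}(1-y_f)\le1 .
\]
By \eqref{eq:etastar}, $y_f\le\eta LB+\eta\gamma_\eta B^2\le1$. By \eqref{eq:etabounds}, $-\eta V_f\le\eta L^2/(4\gamma)\le1/2$. So Proposition~\ref{prop:conc} applies with $K=9/2>e^{3/2}$. With the penalty $\eta n(a(f)+\gamma_\eta P\bar h_f^2)$, it gives
\[
\frac1{\eta n}\log\E e^{\eta n\Psi}\le\E\sup_f\Big\{\frac92(P-P_n)V_f-\gamma_\eta P\bar h_f^2-a(f)\Big\}.
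\]

\noindent\textbf{Concluding the proof.} We have $|V_f-V_{f'}|\le(L+2\gamma B)|\bar h_f-\bar h_{f'}|$ and $9(L+2\gamma B)+\gamma_\eta B\le L'$. Lemma~\ref{lem:sym} now gives \eqref{eq:main-mgf}. Take $a=0$. By Markov's inequality, with probability at least $1-\delta_1$, $\Psi$ is at most the sum of the first two terms in \eqref{eq:main}. On the event in the offset condition,
\[
R(\widehat f)-R(\gs)\le\Psi+LP(|\widehat f-\gs|-B)_++\varepsilon(\delta_2).
\]
A union bound proves \eqref{eq:main}. \qed

\section{Proof of Proposition~\ref{prop:conc}}\label{sec:proof-conc}

By monotone convergence, we may assume that $\Theta$ is finite. Because the penalty is arbitrary, the inequality tensorizes, much like the property $(\tau)$ of \citet{Mau91}.

\begin{lemma}\label{lem:tensor}
Let $s\in\{-1,1\}$, and let $U_1,\dots,U_n,V_1,\dots,V_n$ be independent integrable random vectors in $\R^\Theta$. Suppose that for each $i$ and every $a\in\R^\Theta$,
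\[
\log\E\exp\big(s\max_\theta(U_i-a)_\theta\big)\le s\,\E\max_\theta(V_i-a)_\theta .
\]
Then the same inequality holds for $\sum_iU_i$ and $\sum_iV_i$.
\end{lemma}

\begin{proof}
Let $M_k=s\max_\theta(\sum_{i\le k}U_i+\sum_{i>k}V_i-a)_\theta$ and $\Gamma_k=\E_V\log\E_Ue^{M_k}$. Conditionally on all other variables, the hypothesis gives $\E_{U_k}e^{M_k}\le\exp(\E_{V_k}M_{k-1})$. The map $M\mapsto\log\E_Ue^M$ is convex, so Jensen's inequality gives $\Gamma_k\le\Gamma_{k-1}$. The claim is $\Gamma_n\le\Gamma_0$.
\end{proof}

It remains to treat $n=1$. Let $\nu$ be the law of $Z_1$, and put $F(z)=\max_\theta\{U_\theta(z)-a(\theta)\}$ and $a_0=\min_\theta a(\theta)$. By Jensen's inequality, the right side of the proposition is at least $-a_0$. So we may assume that $\nu e^F>e^{-a_0}$. Then the probability measure $Q$ with $dQ/d\nu=e^F/\nu e^F$ satisfies $Q\le K\nu$.

We have $\log\nu e^F=QF-\KL(Q\|\nu)$. The Gibbs variational inequality gives, for every $\theta$,
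\[
QU_\theta\le\KL(Q\|\nu)+\log\nu e^{U_\theta}\le\KL(Q\|\nu).
\]
Hence, with $Z\sim Q$,
\begin{equation}\label{eq:gibbs}
\log\nu e^F\le\E\max_\theta\{U_\theta(Z)-QU_\theta-a(\theta)\}.
\end{equation}
Since $Q\le K\nu$, we can write $\nu=K^{-1}Q+(1-K^{-1})Q'$ for a probability measure $Q'$. Using an independent coin, let $\widetilde Z$ equal $Z$ with probability $1/K$, and let it be an independent draw from $Q'$ otherwise. Then $\widetilde Z\sim\nu$, and for every $\theta$,
\[
\E\big[K(U_\theta(\widetilde Z)-\nu U_\theta)\mid Z\big]=U_\theta(Z)-QU_\theta .
\]
By Jensen's inequality, the right side of \eqref{eq:gibbs} is at most $\E\max_\theta\{K(U_\theta(\widetilde Z)-\nu U_\theta)-a(\theta)\}$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:bern}]
Take $U_\theta=\eta(PW_\theta-W_\theta)-\eta^2PW_\theta^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $Pe^{U_\theta}\le1$. Also $U_\theta\le1+\eta PW_\theta-(\eta PW_\theta)^2\le5/4$. Apply Proposition~\ref{prop:conc} with $K=7/2$ and symmetrize, which doubles $K$. For the last claim, include $\sigma_i$ in the $i$-th observation and replace $W_\theta$ by $-\sigma W_\theta$.
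\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:const}}

Let $u=\es LB$, let $p>0$ be small, and put $q=(1-u)p$. Let $t$ be the smaller root of
\[
(1-q)(Lt-\gamma t^2)=q(LB+\gamma B^2).
\]
Take $X\sim\mathrm{Bernoulli}(p)$, $Y=-B$, $\gs=0$, $f(1)=B$ and $f(0)=-t$. Then $\ell_f-\ell_{\gs}=Lf$. Moreover, $P_n(Lf+\gamma f^2)\le0$ exactly when the empirical frequency of $1$ is at most $q$. Let $\widehat f$ equal $f$ on this event and $\gs$ otherwise. It satisfies the offset condition.

By Cram\'er's theorem, $\Prob(\widehat f=f)=e^{-nI+o(n)}$, where
\[
I=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=p\omega+O(p^2),\qquad\omega=u+(1-u)\log(1-u)>0 .
\]
By \eqref{eq:etastar}, $\es Lt=-p(1-u)\log(1-u)+O(p^2)$. So $\Delta=R(f)-R(\gs)=pLB-(1-p)Lt$ satisfies $\es\Delta=p\omega+O(p^2)$. Fix $p$ so small that $0<I<\eta\Delta$, and take $\delta=e^{-nI'}$ with $I<I'<\eta\Delta$. For large $n$ we have $\Prob(\widehat f=f)>\delta$ and $\Delta>M/n+I'/\eta$. \qed

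\subsection{Proof of Theorem~\ref{thm:char}}

Multiplying predictors by $\gamma/L$ and losses by $\gamma/L^2$, we may assume that $L=\gamma=1$. Then $|h|\le1$ on $\cH$.

\medskip\noindent\textbf{Upper bound.} Let $r>\Rout(\cH,1/230)$, so that $\Roff(\cH_r,1/230)<r$. If $\widehat f-\gs\notin\cH_r$, then $R(\widehat f)-R(\gs)\le P|\widehat f-\gs|<r$. Otherwise $R(\widehat f)-R(\gs)\le\Psi$, where $\Psi$ is formed from the class $\gs+\cH_r$ with $B=1$ and $a=0$. By \eqref{eq:main-mgf} with $\eta=1/2$, we have $\Psi\le30r+2\log(1/\delta)/n$ with probability at least $1-\delta$. Now let $r$ decrease to $\Rout(\cH,1/230)$.

\medskip\noindent\textbf{Lower bound.} We need a two-sided estimate in the spirit of \citet{Sam07}. For $\mathcal C\subseteq\cH$, write $\Psi_A(\mathcal C)=\sup_{h\in\mathcal C}\{\Ps h-A(P+P_n)h^2\}$.

\begin{lemma}\label{lem:two}
For $\eta=1/128$ and nonempty $\mathcal C$,
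\[
\log\E e^{\eta n\Psi_4(\mathcal C)}\le\eta n\,\E\Psi_3(\mathcal C),\qquad
\log\E e^{-\eta n\Psi_2(\mathcal C)}\le-\eta n\,\E\Psi_3(\mathcal C).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tensor}, it suffices to treat finite $\mathcal C$, one observation $z=(x,\sigma)$ and an arbitrary penalty $a$. Let
\[
F_A(z)=\max_h\{\eta(\sigma h(x)-Ah(x)^2-APh^2)-a(h)\}.
\]
Fix $A\in\{3,4\}$, let $h_z$ be a maximizer, and put $\Delta(z)=\eta(h_z(x)^2+Ph_z^2)\in[0,2\eta]$. Then
\[
F_{A-1}\ge F_A+\Delta,\qquad F_A(z)-F_A(z')\le5\eta(|h_z(x)|+|h_z(x')|).
\]
Hence $|F_A-\E F_A|\le10\eta$ and, with $z,z'$ independent, $\Var F_A=\E(F_A(z)-F_A(z'))_+^2\le50\eta\,\E\Delta$.

We use $e^y\le1+y+y^2$ for $|y|\le1$. For $A=4$,
\[
\log\E e^{F_4}\le\E F_4+\Var F_4\le\E(F_4+\Delta)\le\E F_3 .
\]
For $A=3$,
\[
\E e^{\E F_3-F_2}\le\E e^{\E F_3-F_3-\Delta}\le1-\E\Delta+2\Var F_3+2\E\Delta^2\le1-(1-104\eta)\E\Delta\le1 .\qedhere
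\]
\end{proof}

Since $\mathcal Q_n(\delta)\ge0$, it suffices to prove that $\mathcal Q_n(1/2)\ge r/256$ whenever
\[
1024\log\log(16n)/n\le r<\Rout(\cH,4).
\]
For such $r$ we have $\E\Psi_4(\cH_r)>r$. Split $\cH_r$ into the shells $\{s\le P|h|<2s\}$ with $s=r,2r,4r,\dots$. The number $J$ of nonempty shells is at most $1+\log_2n$, so $\log J\le2\log\log(16n)\le\eta nr/4$. By Jensen's inequality and Lemma~\ref{lem:two},
\[
e^{\eta nr}\le\sum_{\mathcal C}\E e^{\eta n\Psi_4(\mathcal C)}\le J\max_{\mathcal C}e^{\eta n\E\Psi_3(\mathcal C)}.
\]
So some shell $\mathcal C$, with parameter $s$, has $\E\Psi_3(\mathcal C)\ge3r/4$. The second bound of the lemma gives $\Prob(\Psi_2(\mathcal C)\le r/2)\le e^{-\eta nr/4}\le e^{-2}$. Outside this event we can choose $h\in\mathcal C$, depending on $(X_i,\sigma_i)_{i\le n}$, such that
\begin{equation}\label{eq:G}
G:=\sum_i\big(\sigma_ih(X_i)-h(X_i)^2\big)\ge\frac{nr}2+\sum_ih(X_i)^2\ge1 .
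\end{equation}

Let $\beta=r/(256s)\le1/256$. Independently of everything else, draw $\epsilon_i\sim\mathrm{Bernoulli}(\beta)$ and $X_i'\sim P_X$. Let the $i$-th observation be $(X_i,\gs(X_i)+\sigma_i)$ if $\epsilon_i=0$, and $(X_i',\gs(X_i'))$ if $\epsilon_i=1$. These observations are i.i.d.\ with covariate law $P_X$, and $\gs$ is a conditional median.

Use the absolute loss. The excess loss of $\gs+h$ is $-\sigma_ih(X_i)$ in the first case and $|h(X_i')|$ in the second. So every $h\in\mathcal C$ has excess risk $\beta P|h|\ge r/256$. On the observed sample, the function chosen in \eqref{eq:G} satisfies
\[
n\big(R_n(\gs+h)-R_n(\gs)+P_nh^2\big)=-G+G_1+G_2,
\]
where $G_1=\sum_i\epsilon_i(\sigma_ih(X_i)-h(X_i)^2)$ and $G_2=\sum_i\epsilon_i(|h(X_i')|+h(X_i')^2)$. Conditionally on $(X_i,\sigma_i)_{i\le n}$, \eqref{eq:G} gives
\[
\E G_1^2\le\beta^2G^2+4\beta\sum_ih(X_i)^2\le5\beta G^2,\qquad\E G_2\le4\beta ns\le G/32 .
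\]
By Markov's inequality, $G_1$ and $G_2$ are both at most $G/2$, except with probability at most $20/256+1/16$.

Thus, with probability greater than $1/2$, some element of $\gs+\mathcal C$ satisfies the offset inequality. Let $\widehat f$ be such an element when one exists, and $\gs$ otherwise. This estimator shows that $\mathcal Q_n(1/2)\ge r/256$. \qed

\subsection{Proof of Theorem~\ref{thm:agg}}

For $f,f'\in\G$ write $h=h_f$ and $h'=h_{f'}$, and set
\[
W_{f,f'}=\varphi^1_f+\frac\mu4\big(h^2-(h-h')^2\big).
\]
Double integrals below are with respect to $\widehat\rho\otimes\widehat\rho$. Clipping is odd, so the clipped terms cancel on the right of \eqref{eq:nash}. Taking $g=\gs$ there gives $\iint P_nW_{f,f'}\le\tau/n$.

Since $|t-[t]_\tau|\le t^2/(4\tau)$, we have $R(f)-R(\gs)\le P\varphi^1_f+\frac\mu8Ph^2$. By strong convexity,
\begin{align*}
R(\widehat f)-R(\gs)&\le\iint\Big\{R(f)-R(\gs)-\frac\mu4P(h-h')^2\Big\}\le\iint\Big\{PW_{f,f'}-\frac\mu8Ph^2\Big\}\\
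&\le\frac\tau n+\sup_{f,f'}\Big\{(P-P_n)W_{f,f'}-\frac\mu{16}(Ph^2+Ph'^2)\Big\}.
\end{align*}
Both $|h|$ and $|h-h'|$ are at most $2b$, and $\mu b\le L$. So the second summand of $W_{f,f'}$ is at most $\min\{L|h'|,L^2/\mu\}$ in absolute value. Hence $|W_{f,f'}|\le3L^2/\mu$ and $PW_{f,f'}^2\le2L^2(Ph^2+Ph'^2)$.

Apply Corollary~\ref{cor:bern} with $\eta=\mu/(64L^2)$. With probability at least $1-\delta$, the last supremum is at most
\[
\E\sup_{f,f'}\Big\{7\Ps W_{f,f'}-\frac\mu{32}(Ph^2+Ph'^2)\Big\}+\frac{64L^2\log(1/\delta)}{\mu n}.
\]
Split $W_{f,f'}$ into its three terms. Assign the penalty $\frac\mu{96}Ph^2$ to each of the first two, and $\frac\mu{96}(Ph^2+Ph'^2)$ to the third. The map $t\mapsto\mu t^2/4$ is $\mu b$-Lipschitz on $[-2b,2b]$. By \eqref{eq:contr}, the three expected suprema are at most $\mathfrak C_1$, $\mathfrak C_2$ and $2\mathfrak C_2$. This proves the first claim.

If $\Lambda\equiv L$, then \eqref{eq:contr} gives $\mathfrak C_j\le\E\sup_g\{7L\Ps h_g-\frac\mu{96}Ph_g^2\}$. Include $\sigma_i$ in the $i$-th observation and apply Lemma~\ref{lem:sym} with $V_g=-7L\sigma h_g$, $\kappa=\mu/96$, $B=2b$ and $M'=15L$. This gives $\mathfrak C_j\le15L\,\Roff(\G-\gs,\mu/(2880L))$. \qed

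\subsection{Proof of Lemma~\ref{lem:set}}

If $r\ge1/16$, take $T=\X$. Otherwise let $k=\lceil d/r\rceil$. Under $\pi_r$, draw independent $x_1,\dots,x_k\sim P_X$ and $\xi_1,\dots,\xi_k\sim N(0,1)$. Put $\Sigma=\sum_j\Phi(x_j)\Phi(x_j)^\top$ and
\[
\widehat v(x)=\Phi(x)^\top\Sigma^\dagger\sum_j\xi_j\Phi(x_j),\qquad s(x)=\Phi(x)^\top\Sigma^\dagger\Phi(x),
\]
with $s(x)=\infty$ if $\Phi(x)$ is outside the range of $\Sigma$. Define
\[
T=\{x:s(x)>1\text{ or }|\widehat v(x)|>1\}.
\]

Fix $v=v_w$ with $P\min\{v^2,1\}\le r$. Let $A=\{|v|\le1\}$, so that $P_X(A^c)\le r$. Let $Q$ be the law under which the pairs $(x_j,\xi_j)$ are independent, $x_j\sim P_X(\cdot\mid A)$, and $\xi_j\sim N(v(x_j),1)$ given $x_j$. Then
\[
\KL(Q\|\pi_r)=k\Big(\log\frac1{P_X(A)}+\frac{P(v^2\one_A)}{2P_X(A)}\Big)\le3kr\le4d .
\]

We use a leave-one-out bound for leverage scores, as in \citet{Coh15}. Add one more independent point $x_0\sim P_X(\cdot\mid A)$. Its leverage score among the $k+1$ points is $s(x_0)/(1+s(x_0))$, read as $1$ when $s(x_0)=\infty$. The scores are exchangeable and sum to at most $d$. Hence $\E\min\{s(x_0),1\}\le2d/(k+1)\le2r$, and so $\E_QP\min\{s,1\}\le3r$.

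Now condition on $x_1,\dots,x_k$. Under $Q$, if $s(x)\le1$, then $\widehat v(x)\sim N(v(x),s(x))$. Therefore, for every $x$,
\[
Q(x\in T)\le\min\{v(x)^2,1\}+\min\{s(x),1\},\qquad v(x)^2\,Q(x\notin T)\le4\min\{v(x)^2,1\}.
\]
The first bound is Markov's inequality for $\widehat v(x)^2$. The second is trivial if $|v(x)|\le2$, and follows from Chebyshev's inequality otherwise.

Integrating gives $\E_Q[P_X(T)+P(v^2\one_{T^c})]\le8r$. So the event $\mathcal A$ in the lemma has $Q(\mathcal A)\ge1/2$. By data processing, $Q(\mathcal A)\log(1/\pi_r(\mathcal A))\le\KL(Q\|\pi_r)+\log2$. Hence $\log(1/\pi_r(\mathcal A))\le10d$. \qed

\subsection{Proof of Theorem~\ref{thm:lin}}

Let $m=1$. The linear functions of finite risk form a finite-dimensional subspace of $L_2(P_X)$, so a minimizer $w^\star$ exists. Put
\[
\gs=\chi(\langle w^\star,\cdot\rangle),\qquad D_0=\{x:|\langle w^\star,x\rangle|>2\},\qquad p=P_X(D_0).
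\]
If $|y|\le1$, then $\chi(t)$ lies between $y$ and $t$ whenever $\chi(t)\ne t$. Hence $(t-y)^2-(\chi(t)-y)^2\ge(t-\chi(t))^2$, which is at least $1/4$ when $|t|>2$. Taking $y=\E[Y\mid X]$ gives
\begin{equation}\label{eq:slack}
R(\gs)\le R(\langle w^\star,\cdot\rangle)-p/4 .
\end{equation}
We will show that, for $j=1,2$,
\begin{equation}\label{eq:goal}
\mathfrak C_j\lesssim d/n+\sqrt{dp/n}.
\end{equation}
Since $C\sqrt{dp/n}-p/4\le C^2d/n$, the theorem then follows from \eqref{eq:slack} and Theorem~\ref{thm:agg}.

Write $h_w=\chi(\langle w^\star+w,\cdot\rangle)-\gs$ and $v_w(x)=\langle w,x\rangle\one_{D_0^c}(x)$. The function $\chi$ is nondecreasing and has slope at least $1/2$ on $[-3,3]$, so
\begin{equation}\label{eq:hv}
\min\{v_w^2,1\}\le4h_w^2 .
\end{equation}
Let $\varphi_w$ denote $\varphi^j_g$ for $g=\gs+h_w$. In both cases,
\[
|\varphi_w|\le36,\qquad|\varphi_w-\varphi_{w'}|\le\Lambda|h_w-h_{w'}|,\qquad P\varphi_w^2\le36Ph_w^2 .
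\]
With $\kappa=1/336$, we have $\mathfrak C_j=7\,\E\sup_w\{\Ps\varphi_w-\kappa Ph_w^2\}$. Put $\eta=\kappa/72$ and $S_w=\Ps\varphi_w-\eta P\varphi_w^2$.

\medskip\noindent\textbf{A fixed exceptional set.} Fix $r>0$ and a set $T$ for which
\[
\mathcal W(r,T)=\{w:P_X(T)+P(v_w^2\one_{T^c})\le16r\}
\]
is nonempty. Let $D=T\cup D_0$, so that $P_X(D)\le16r+p$. Split $\varphi_w$ over $D$ and $D^c$. Since $\chi$ is $1$-Lipschitz, \eqref{eq:contr} gives
\[
\E\sup_{w\in\mathcal W(r,T)}\Ps\varphi_w\le\E\sup_{w\in\R^d}\Ps\big(\Lambda\one_D\,\chi(\langle w,\cdot\rangle)\big)+\E\sup_{w\in\mathcal W(r,T)}\Ps(\Lambda\one_{T^c}v_w).
\]
A VC-subgraph class of index $V$ with envelope $F$ has Rademacher average at most $C\sqrt{VPF^2/n}$ \citep[Theorems 2.6.7 and 2.14.1]{VW96}. The first class has index at most $d+2$ and envelope $2\Lambda\one_D$, so it contributes at most $C\sqrt{d(r+p)/n}$. The second class lies in a ball of radius $24\sqrt r$ in a subspace of $L_2(P)$ of dimension at most $d$. Expanding in an orthonormal basis shows that it contributes at most $24\sqrt{dr/n}$. Corollary~\ref{cor:bern} now gives
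\[
\E\sup_{w\in\mathcal W(r,T)}e^{\eta nS_w}\le\exp\big(C\sqrt{nd(r+p)}\big).
\]

\noindent\textbf{Averaging over the set.} Let $\mathcal W(r)=\{w:P\min\{v_w^2,1\}\le r\}$. By Lemma~\ref{lem:set}, for every sample,
\[
\sup_{w\in\mathcal W(r)}e^{\eta nS_w}\le e^{10d}\int\sup_{w\in\mathcal W(r,T)}e^{\eta nS_w}\,\pi_r(dT),
\]
where an empty supremum counts as $0$. By Fubini's theorem, the expectation of the left side is at most $\exp(10d+C\sqrt{nd(r+p)})$.

\medskip\noindent\textbf{Peeling.} Let $r_k=2^kd/n$. If $k\ge0$ is the least integer with $w\in\mathcal W(r_k)$, then \eqref{eq:hv} gives $Ph_w^2\ge(r_k-r_0)/8$. Since $\eta P\varphi_w^2\le\kappa Ph_w^2/2$, it follows that
\[
\Ps\varphi_w-\kappa Ph_w^2\le S_w-\kappa(r_k-r_0)/16 .
\]
By Jensen's inequality,
\[
e^{\eta n\mathfrak C_j/7}\le\sum_{k\ge0}\exp\big(10d+C\sqrt{ndp}+C2^{k/2}d-c(2^k-1)d\big)\le\exp\big(C'd+C\sqrt{ndp}\big)
\]
for a universal constant $C'$. This proves \eqref{eq:goal}. \qed

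\end{document}
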